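\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Morita classes of partial Brauer algebras]{On the Morita equivalence classes\\ of partial Brauer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the partial Brauer algebra $\fR_n(\delta,\delta')$ without assuming that $\delta'$ is invertible. In characteristic zero, for $\delta$ outside an explicit finite set and for every $\delta'$, we show that it is Morita equivalent to an explicit algebra built from complete intersections. We also show that for $n\geq 4$ the complex algebras $\fR_n(\delta,0)$, where $\delta$ runs through all of $\CC$, lie in pairwise different Morita classes. This fails for $n=3$.
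\end{abstract}
\maketitle

\section{Introduction and description of the results}\label{s1}

All algebras are taken over a commutative ring $\Bbbk$, and $A\equiv B$ means that $A$ and $B$ are $\Bbbk$-linearly Morita equivalent. We identify a partition with its Young diagram. The box $\square=(i,j)$ has content $c(\square)=j-i$. We write $\nu\prec\lambda$ if $\lambda_1\geq\nu_1\geq\lambda_2\geq\nu_2\geq\cdots$, that is, if $\lambda/\nu$ is a possibly empty horizontal strip. The set of partitions of $n,n-2,n-4,\dots$ is denoted by $\Lambda_n$.

Let $n\geq1$ and $\delta,\delta'\in\Bbbk$. The \emph{partial Brauer} (or \emph{rook Brauer}) \emph{algebra} $\fR_n(\delta,\delta')$ has a basis of diagrams on two columns of $n$ vertices, in which every part is a pair or a singleton. Diagrams are multiplied by concatenation; each closed loop is replaced by $\delta$ and each open string in the middle by $\delta'$. The diagrams without singletons span the Brauer algebra $\fB_n(\delta)$. The main theorem of Martin and Mazorchuk \cite{MM} says that
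\begin{equation}\label{eqMM}
\fR_n(\delta,\delta')\equiv\fB_n(\delta-1)\oplus\fB_{n-1}(\delta-1)
\qquad\text{if }\delta',\,\delta-1\in\Bbbk^\times .
\end{equation}
The hypothesis on $\delta-1$ is a minor one, see \cite[\S6.2]{MM} and Proposition~\ref{prop3} below. The hypothesis on $\delta'$ is needed to define the idempotents on which the proof rests. For $\delta'=0$ and $\Bbbk=\CC$, the simple modules, decomposition numbers and Cartan matrix are found in \cite[\S6.1]{MM}. Other work on these algebras treats seminormal forms \cite{HdM}, cellularity \cite{Sc} and more general evaluations of components \cite{FST}. As far as we know, the Morita class has not been determined when $\delta'$ is not a unit. This case is the subject of the present paper.

To state the first result, put $\bP=\Bbbk[p_1,\dots,p_n]$ and, for $c\in\mathbb{Z}$,
\[
t_c=c(c+\delta-1),\qquad U_c=\delta' t_c^{\,n}+p_1t_c^{\,n-1}+\dots+p_n\in\bP .
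\]
For $\lambda,\mu\in\Lambda_n$ and $1\leq i\leq n$ set
\begin{gather*}
J_i(\lambda,\mu)=\{c\in\mathbb{Z}:\ \max(\lambda_{i+1},\mu_{i+1})\leq c+i\leq\min(\lambda_i,\mu_i)\},\\
\bP_{\mu\lambda}=\bP\Big/\Big(\prod_{c\in J_i(\lambda,\mu)}U_c\ :\ 1\leq i\leq n\Big).
\end{gather*}
An empty product is $1$, so $\bP_{\mu\lambda}=0$ if some $J_i$ is empty. Let $\fA_n(\delta,\delta')=\bigoplus_{\lambda,\mu\in\Lambda_n}\bP_{\mu\lambda}\,g_{\mu\lambda}$, where the $g_{\mu\lambda}$ are symbols, with multiplication
\begin{equation}\label{eqmult}
(fg_{\kappa\mu})(f'g_{\mu\lambda})=ff'\prod_{\square\in D}U_{c(\square)}\;g_{\kappa\lambda},
\qquad D=\big(\mu\setminus(\lambda\cup\kappa)\big)\cup\big((\lambda\cap\kappa)\setminus\mu\big).
\end{equation}
Products in which the inner indices differ are zero.

\begin{theorem}\label{thm1}
Let $\Bbbk$ be a commutative $\QQ$-algebra in which $\delta-i$ is a unit for all integers $i$ with $4-2n\leq i\leq 2n$. Then, for every $\delta'\in\Bbbk$, formula \eqref{eqmult} defines an associative algebra and
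\[
\fR_n(\delta,\delta')\equiv\fA_n(\delta,\delta').
\]
\end{theorem}

For a field and $\delta'=0$, the algebra $\fA_n(\delta,0)$ is the basic algebra of $\fR_n(\delta,0)$. Its quiver and Cartan matrix do not depend on $\delta$, but its relations do. The second result shows that this dependence is as strong as possible. It has no exceptional values of $\delta$.

\begin{theorem}\label{thm2}
Let $\Bbbk=\CC$, $n\geq4$, $m\geq1$ and $\delta,\gamma,\gamma'\in\CC$. Then
\[
\fR_n(\delta,0)\equiv\fR_m(\gamma,\gamma')\quad\text{if and only if}\quad(m,\gamma,\gamma')=(n,\delta,0).
\]
\end{theorem}

The statement is false for $n=3$, see Remark~\ref{rem3}. Complex Brauer algebras are semisimple for non-integral parameters \cite{We}, so they fall into countably many Morita classes. Hence Theorem~\ref{thm2} also shows that no formula of the type \eqref{eqMM} can hold along the line $\delta'=0$.

Over $\CC$, Theorem~\ref{thm1} and Proposition~\ref{prop3} together cover all but finitely many points $(\delta,\delta')$. Remark~\ref{remss} gives structure constants at those remaining points at which $\fB_n(\delta)$ is semisimple. At the points $(\delta,0)$ at which $\fB_n(\delta)$ is not semisimple we do not obtain a presentation of the basic algebra, although Theorem~\ref{thm2} does include them.

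Several ingredients have precedents. The basis in Lemma~\ref{lem4} comes from the usual triangular decomposition of diagram categories, see \cite{SS}, and \cite{HK} for its use in Morita theory of the Brauer category. Lemma~\ref{lem5} is a diagrammatic form of the classical Gelfand--Tsetlin formulae for orthogonal Lie algebras. The shape of $\fA_n$ is that of the hypertoric convolution algebras of \cite{BLPW} for cyclic arrangements, which are identified in \cite{LLM} with the algebras of Ozsv\'ath and Szab\'o \cite{OS}. We use no results about those algebras.

Section~\ref{s2} recalls what we need about Brauer categories. In Section~\ref{s3} we compute all morphisms between traceless objects, treating $\delta$ and $\delta'$ as variables. Theorem~\ref{thm1} is proved in Section~\ref{s4}. In Section~\ref{s5} we prove Theorem~\ref{thm2} by recovering $\delta$ from two cross-ratios attached to the basic algebra.

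\section{Preliminaries}\label{s2}

\subsection{The categories}\label{s2.1}

Let $\fR$ be the idempotent completion of the additive closure of the partial Brauer category. It is generated by an object $V$, and $\Hom(V^{\otimes l},V^{\otimes m})$ has a basis of diagrams with $l$ source vertices and $m$ target vertices. Thus $\End(V^{\otimes n})=\fR_n(\delta,\delta')$. Diagrams without singletons give the Brauer category $\fB(\delta)$. An \emph{arc} is a pair contained in the source or in the target. We write $\star$ for reflection of diagrams and $u:\one\to V$ for the singleton, so that $u^\star u=\delta'$.

If each of two objects is a summand of a finite sum of copies of the other, then their endomorphism algebras are Morita equivalent, and remain so after any base change.

\subsection{Invertible $\delta'$}\label{s2.2}

The following is the calculus of decorated diagrams from \cite[\S2.2]{MM}, in the form in which we shall use it.

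\begin{proposition}\label{prop3}
Let $\Bbbk$ and $\delta$ be arbitrary and $\delta'\in\Bbbk^\times$. Let $W$ be the image of the idempotent $\pi=1-uu^\star/\delta'$.
\begin{enumerate}[$($i$)$]
\item We have $V\cong\one\oplus W$. There is a monoidal equivalence $\fB(\delta-1)\to\fR$ which sends the generating object to $W$ and a diagram $d$ to $\pi^{\otimes m}d\pi^{\otimes l}$.
\item If $\{n,n-1\}=\{n_0,n_1\}$ with $n_0$ even and $n_1$ odd, then
\[
\fR_n(\delta,\delta')\equiv\fB_{n_1}(\delta-1)\oplus\End(W^{\otimes n_0}\oplus\one).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The idempotent $\pi$ slides along strings, and a loop carrying it has value $\delta-1$. So the functor is well defined. As $\pi u=0$ and $u^\star\pi=0$, the element $\pi^{\otimes m}d\pi^{\otimes l}$ vanishes if $d$ has a singleton. Otherwise it equals $d$ plus a combination of diagrams with singletons. So the functor is fully faithful, and it is dense since $V\cong\one\oplus W$.

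The object $V^{\otimes n}$ is a sum of copies of the $W^{\otimes k}$, $0\leq k\leq n$, all of which occur. For $k\geq1$ the zigzag relation makes $W^{\otimes k}$ a summand of $W^{\otimes(k+2)}$. There are no nonzero morphisms between even and odd powers of $W$. This gives (ii).
\end{proof}

\subsection{The generic Brauer category}\label{s2.3}

Let $K$ be a field of characteristic zero, let $\delta\in K$ be transcendental over $\QQ$, and put $a=(\delta-1)/2$. For $\lambda\vdash m$ fix a primitive idempotent $\epsilon_\lambda=\epsilon_\lambda^\star\in\QQ S_m$ of type $\lambda$. The algebra $\fB_m(\delta)$ is semisimple. Hence it has a unique central idempotent $\tau_m$ which kills all diagrams with arcs and for which $1-\tau_m$ is a combination of such diagrams. Put $e_\lambda=\tau_m\epsilon_\lambda=e_\lambda^\star$, and let $V_\lambda$ be its image.

Let $X_m=\sum_{i=1}^m(s_{i,m+1}-\bar s_{i,m+1})\in\fB_{m+1}(\delta)$ be the Jucys--Murphy element. Here $s_{ij}$ is the transposition and $\bar s_{ij}$ is the diagram with arcs $\{i,j\}$ on both sides. We use the following standard facts, see \cite{We,De} for (B1), \cite{Na} for (B2) and (B3), and \cite{HW} for (B4).

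\begin{enumerate}[(B1)]
\item The category $\fB(\delta)$ is split semisimple with simple objects $V_\lambda$. The object $V_\lambda\otimes V$ is the multiplicity-free sum of the $V_\mu$ with $\mu=\lambda\pm\square$.
\item For any summand $V_\lambda$ of $V^{\otimes m}$, the element $X_m$ preserves $V_\lambda\otimes V$. It acts on $V_{\lambda+\square}$ by $c(\square)$ and on $V_{\lambda-\square}$ by $1-\delta-c(\square)$.
\item The element $\sum_{i=0}^{m-1}(X_i+a)$ is central in $\fB_m(\delta)$. It acts on a summand $V_\mu$ of $V^{\otimes m}$ by $\sum_{\square\in\mu}(c(\square)+a)$.
\item The multiplicity of $V_\mu$ in the image of $\epsilon_\lambda$ is the sum of the Littlewood--Richardson coefficients $c^\lambda_{\mu\alpha}$ over all partitions $\alpha$ with even rows.
\end{enumerate}

\section{Morphisms between traceless objects}\label{s3}

We keep $K$ and $\delta$ as in \S\ref{s2.3} and let $\delta'=z$ be an indeterminate. Let $\cO\subset K$ be a subring containing $\QQ[\delta]$. Over $\cO[z]$ the morphisms of $\fR$ are graded: the degree of a diagram is its number of singletons, and $z$ has degree $2$.

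Over $L=K(z)$ the category $\fR$ is semisimple by Proposition~\ref{prop3}. Its simple objects $W_\nu$ are the images of the idempotents $e'_\nu$ which correspond to $e_\nu\in\fB(\delta-1)$. All partitions below have size at most $n$. We write $\doteq$ for equality up to a nonzero rational factor.

\subsection{A basis}\label{s3.1}

An \emph{up-diagram} is a diagram with no arcs and no singletons in the source. The $\QQ$-span $\mathrm{Up}(k,m)$ of the up-diagrams $V^{\otimes k}\to V^{\otimes m}$ is the bimodule $\QQ[S_m/S_{m-k}]$. By Pieri's rule, $\epsilon_\lambda\mathrm{Up}(|\nu|,|\lambda|)\epsilon_\nu$ has dimension one if $\nu\prec\lambda$, and is zero otherwise. For $\nu\prec\lambda$ choose a nonzero element $\hat x_{\lambda\nu}$ in this space, with $\hat x_{\lambda\lambda}=\epsilon_\lambda$. Put
\[
x_{\lambda\nu}=e_\lambda\hat x_{\lambda\nu},\qquad
b^\nu_{\mu\lambda}=x_{\mu\nu}x_{\lambda\nu}^\star\quad(\nu\prec\lambda,\mu).
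\]
The element $b^\nu_{\mu\lambda}$ has degree $|\lambda|+|\mu|-2|\nu|$.

\begin{lemma}\label{lem4}
\begin{enumerate}[$($i$)$]
\item We have $x_{\lambda\nu}e_\nu=x_{\lambda\nu}$. If $\nu\subset\lambda\subset\mu$ and $\nu\prec\mu$, then $x_{\mu\lambda}x_{\lambda\nu}\in\QQ x_{\mu\nu}$.
\item If $e_\lambda$ and $e_\mu$ have coefficients in $\cO$, then the $b^\nu_{\mu\lambda}$ form an $\cO[z]$-basis of $\Hom(V_\lambda,V_\mu)$.
\item Over $L$, the space $\Hom(W_\nu,V_\lambda)$ has the basis $w_{\lambda\nu}=x_{\lambda\nu}e'_\nu$ if $\nu\prec\lambda$, and is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
If a diagram $d$ has an arc $\{i,j\}$ in its target, then $\bar s_{ij}d=\delta d$, so $\tau_md=0$. The same holds on the other side. Every diagram in $\hat x_{\lambda\nu}(1-\tau_{|\nu|})$ has an arc in its target, which gives $x_{\lambda\nu}e_\nu=x_{\lambda\nu}$. It follows that $x_{\mu\lambda}x_{\lambda\nu}=e_\mu\hat x_{\mu\lambda}\hat x_{\lambda\nu}$, and (i) is proved.

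Let $l=|\lambda|$ and $m=|\mu|$. The $\QQ$-span of the diagrams $V^{\otimes l}\to V^{\otimes m}$ without arcs is
\[
M=\bigoplus_k\mathrm{Up}(k,m)\otimes_{\QQ S_k}\mathrm{Up}(k,l)^\star .
\]
Hence $\epsilon_\mu M\epsilon_\lambda$ has the basis $\hat x_{\mu\nu}\hat x^\star_{\lambda\nu}$, $\nu\prec\lambda,\mu$. Consider the map $f\mapsto e_\mu fe_\lambda$ from $\cO[z]\otimes\epsilon_\mu M\epsilon_\lambda$ to $\Hom(V_\lambda,V_\mu)$. It is surjective because diagrams with arcs are killed. It is injective because $e_\mu fe_\lambda-f$ is a combination of diagrams with arcs. This proves (ii).

Similarly, $e_\lambda de'_\nu=0$ unless $d$ is an up-diagram. For $f\in\epsilon_\lambda\mathrm{Up}(|\nu|,|\lambda|)\epsilon_\nu$, no up-diagram occurs in $e_\lambda fe'_\nu-f$. This proves (iii).
\end{proof}

By (iii), over $L$ we have $V_\lambda\cong\bigoplus_{\nu\prec\lambda}W_\nu$. So a morphism $f:V_\lambda\to V_\mu$ is the same as a collection of \emph{values} $f(\rho)\in L$, one for each $\rho\prec\lambda,\mu$, defined by
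\[
fw_{\lambda\rho}=f(\rho)w_{\mu\rho}.
\]
For $f':V_\mu\to V_\kappa$ and $\rho\prec\lambda,\kappa$, the value $(f'f)(\rho)$ is $f'(\rho)f(\rho)$ if $\rho\prec\mu$, and is $0$ otherwise.

\subsection{The values of a loop}\label{s3.2}

For a partition $\nu$ put
\[
F_\nu(t)=\prod_{i=1}^n(t-t_{\nu_i-i}).
\]
We shall constantly use the identity
\begin{equation}\label{eqt}
t_c-t_{c'}=(c-c')(c+c'+\delta-1).
\end{equation}
If $\mu=\lambda+\square$ and $\nu\prec\lambda,\mu$, with $\square$ in row $i$, then $\nu_i-i<c(\square)$, and $c(\square)<\nu_{i-1}-(i-1)$ when $i>1$. Therefore $F_\nu(t_{c(\square)})\neq0$. In particular, this holds for $\nu=\lambda$.

\begin{lemma}\label{lem5}
Let $\mu=\lambda+\square$ and $c=c(\square)$. Then, for all $\nu\prec\lambda$,
\[
(x^\star_{\mu\lambda}x_{\mu\lambda})(\nu)\doteq z\,\frac{F_\nu(t_c)}{F_\lambda(t_c)},
\]
with a factor which does not depend on $\nu$.
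\end{lemma}

\begin{proof}
Let $m=|\lambda|$. Let $\epsilon'$ be the component of type $\mu$ of $\epsilon_\lambda\otimes1\in\QQ S_{m+1}$. It is a primitive idempotent fixed by $\star$, and $\Pi=\tau_{m+1}\epsilon'$ is the projection of $V_\lambda\otimes V$ onto $V_\mu$. We have $\hat x_{\mu\lambda}=g(1\otimes u)$ for some nonzero $g\in\epsilon_\mu\QQ S_{m+1}\epsilon'$. The element $g^\star g$ is a rational multiple of $\epsilon'$, and is nonzero because its coefficient at the identity is positive. Hence
\[
x^\star_{\mu\lambda}x_{\mu\lambda}\doteq(1\otimes u^\star)\Pi(1\otimes u).
\]
Put $Y=X_m+a$. By (B2), its eigenvalues on the summands of $V_\lambda\otimes V$ are distinct. So the right-hand side is the residue at $y=c+a$ of
\[
G(y)=(1\otimes u^\star)(y-Y)^{-1}(1\otimes u)\in\End(V_\lambda)(y).
\]

Fix $\nu\prec\lambda$. The element $Y$ acts on $H=\Hom(W_\nu,V_\lambda\otimes V)$. We have $H=H_0\oplus H_1$, where $H_0$ is the line spanned by $(1\otimes u)w_{\lambda\nu}$ and $H_1=\Hom(W_\nu,V_\lambda\otimes W)$. Let $Y_1$ be the compression of $Y$ to $H_1$. Since $1\otimes u^\star$ kills $H_1$ and $u^\star u=z$, Cramer's rule gives
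\begin{equation}\label{eqcr}
G(y)(\nu)=z\,\frac{\det(y-Y_1)}{\det(y-Y|_H)}.
\end{equation}

The space $H$ has one basis vector for each $\kappa=\lambda\pm\square$ with $\nu\prec\kappa$. By (B2), the eigenvalues of $Y|_H$ are:
\begin{itemize}
\item $a+\lambda_1$;
\item $a+\lambda_{i+1}-i$, for each $i$ with $\nu_i>\lambda_{i+1}$;
\item $-(a+\lambda_i-i)$, for each $i$ with $\nu_i<\lambda_i$.
\end{itemize}

Next, compressing $s_{i,m+1}$ or $\bar s_{i,m+1}$ by $\pi$ on the last strand also places $\pi$ on the $i$-th strand. So the compression of $X_m$ to $(\one\oplus W)^{\otimes m}\otimes W$ acts on each summand $W^{\otimes k}\otimes W$ as the Jucys--Murphy element of $\fB(\delta-1)$. The space $H_1$ has one basis vector for each $\nu'=\nu\pm\square$ with $\nu'\prec\lambda$. By (B2) for the parameter $\delta-1$, the eigenvalues of $Y_1$ are:
\begin{itemize}
\item $a+\nu_i-i$, for each $i$ with $\nu_i>\lambda_{i+1}$;
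\item $-(a+\nu_i-i)$, for each $i$ with $\nu_i<\lambda_i$.
\end{itemize}

If $\nu_i=\lambda_{i+1}$ or $\nu_i=\lambda_i$, then the two corresponding numbers omitted from these lists are equal. We may therefore include all $i=1,\dots,n$ in both lists without changing \eqref{eqcr}. As $(a+c')^2=a^2+t_{c'}$, we obtain
\[
G(y)(\nu)=\frac{z\,F_\nu(y^2-a^2)}{\prod_{i=0}^{n}(y-a-\lambda_{i+1}+i)\,\prod_{i=1}^n(y+a+\lambda_i-i)} .
\]
The denominator has a simple zero at $y=c+a$. Its derivative there is a nonzero integer times $\prod_{i=1}^n(c+\lambda_i-i+\delta-1)$. By \eqref{eqt}, so is $F_\lambda(t_c)$. The claim follows.
\end{proof}

\subsection{The values of the basis}\label{s3.3}

\begin{lemma}\label{lem6}
The $\hat x_{\lambda\nu}$ can be chosen so that $x_{\mu\lambda}x_{\lambda\nu}=x_{\mu\nu}$ whenever $\nu\subset\lambda\subset\mu$ and $\nu\prec\mu$.
\end{lemma}

\begin{proof}
Take a chain from $\nu$ to $\mu$ which adds one box at a time. Every term $\kappa$ of it satisfies $\nu\prec\kappa$. By Lemma~\ref{lem5}, each one-box map $x$ along the chain is nonzero on $W_\nu$, so their product is nonzero. By Lemma~\ref{lem4}(i), this product is a nonzero rational multiple of $x_{\mu\nu}$. It follows that $x_{\mu\lambda}x_{\lambda\nu}\doteq x_{\mu\nu}$ in all cases.

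We normalize by induction on $|\mu|$. Every $\nu\prec\mu$ contains $\bar\mu=(\mu_2,\mu_3,\dots)$, and $\bar\mu\prec\mu$. Rescale each $\hat x_{\mu\nu}$, $\nu\ne\mu$, so that $x_{\mu\nu}x_{\nu\bar\mu}=x_{\mu\bar\mu}$. For $\lambda\neq\mu$, the proportional elements $x_{\mu\lambda}x_{\lambda\nu}$ and $x_{\mu\nu}$ both give $x_{\mu\bar\mu}$ when multiplied by $x_{\nu\bar\mu}$. Hence they are equal.
\end{proof}

We fix such a choice. Then all values of each $x_{\mu\lambda}$ are equal to $1$.

\begin{proposition}\label{prop7}
Let $\nu\prec\lambda,\mu$. Choose a chain $\nu=\kappa_0\subset\dots\subset\kappa_k=\lambda$ in which $\kappa_i/\kappa_{i-1}$ is one box, of content $c_i$. Then, for all $\rho\prec\lambda,\mu$,
\begin{equation}\label{eqb}
b^\nu_{\mu\lambda}(\rho)\doteq\prod_{i=1}^k z\,\frac{F_\rho(t_{c_i})}{F_{\kappa_{i-1}}(t_{c_i})},
\end{equation}
with a factor which does not depend on $\rho$. This value is nonzero if and only if $\rho\subset\nu$.
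\end{proposition}

\begin{proof}
Suppose that $\rho_i>\nu_i$ for some $i$. The left-hand side vanishes, since $b^\nu_{\mu\lambda}$ factors through $V_\nu$. The right-hand side vanishes, since $\lambda/\nu$ contains the box $(i,\rho_i)$, which has content $\rho_i-i$.

If $\rho\subset\nu$, then $\rho\prec\kappa_i$ for all $i$. The map $x^\star_{\lambda\nu}$ is the product of the $x^\star_{\kappa_i\kappa_{i-1}}$. Since the maps $x$ have all values $1$, the value of each factor at $\rho$ is given by Lemma~\ref{lem5}, and it is nonzero.
\end{proof}

\section{Morita equivalence theorem}\label{s4}

In this section we prove Theorem~\ref{thm1}. Both algebras in it commute with base change. So it suffices to treat $\Bbbk=\cO[z]$ and $\delta'=z$, where
\[
\cO=\QQ[\delta]\big[(\delta-i)^{-1}:4-2n\leq i\leq2n\big].
\]
For distinct integers $c,c'\in[-n,n-1]$, the elements $c+c'+\delta-1$ and $t_c-t_{c'}$ are units of $\cO$.

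\subsection{Reduction to traceless objects}\label{s4.1}

\begin{lemma}\label{lem8}
For $|\lambda|\leq n$, the idempotent $e_\lambda$ has coefficients in $\cO$. Moreover,
\[
\fR_n(\delta,z)\equiv\End\Big(\bigoplus_{\lambda\in\Lambda_n}V_\lambda\Big).
\]
\end{lemma}

\begin{proof}
Suppose that $e_\lambda$ is defined over $\cO$, and let $\mu=\lambda+\square$ with $|\mu|\leq n$ and $c=c(\square)$. The projection $\Pi$ from the proof of Lemma~\ref{lem5} is $e_\lambda\otimes1$ times a Lagrange interpolation polynomial in $X_{|\lambda|}$. Its denominators are nonzero integers and elements $c+c'+\delta-1$, where $c'\neq c$ is the content of a removable box of $\lambda$. These are units. Since $e_\mu$ is conjugate to $\Pi$ by a unit of $\QQ S_{|\mu|}$, the first claim follows by induction.

For $m\leq n$, the element $\tau_m$ is an orthogonal sum of such conjugates of the $e_\lambda$, $\lambda\vdash m$. So it is defined over $\cO$, and its image is a sum of copies of these $V_\lambda$. The idempotent $1-\tau_m$ factors through a finite sum of copies of $V^{\otimes(m-2)}$. By induction, $V^{\otimes n}$ is a summand of a finite sum of copies of the $V_\lambda$, $\lambda\in\Lambda_n$.

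Conversely, $V_\lambda$ is a summand of $V^{\otimes|\lambda|}$. The latter is a summand of $V^{\otimes n}$, since $\delta\in\cO^\times$ when $n\geq2$.
\end{proof}

\subsection{Identification of the endomorphism algebra}\label{s4.2}

For a partition $\rho$, let $f\mapsto f[\rho]$ be the $\cO[z]$-algebra map $\bP\to\cO[z]$ which sends $p_i$ to the coefficient of $t^{n-i}$ in $zF_\rho(t)$. Thus $U_c[\rho]=zF_\rho(t_c)$.

Let $\lambda,\mu\in\Lambda_n$. The map $\rho\mapsto(\rho_i-i)_{i=1}^n$ is a bijection from the set of $\rho\prec\lambda,\mu$ to $\prod_iJ_i(\lambda,\mu)$. In particular, for such $\rho$ the map $f\mapsto f[\rho]$ factors through $\bP_{\mu\lambda}$. For $f\in\bP_{\mu\lambda}$ we can therefore define a morphism $\phi_{\mu\lambda}(f):V_\lambda\to V_\mu$ over $L$ by its values
\[
\phi_{\mu\lambda}(f)(\rho)=f[\rho]\prod_{\square\in\lambda\setminus\mu}U_{c(\square)}[\rho].
\]

\begin{proposition}\label{prop9}
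\begin{enumerate}[$($i$)$]
\item The map $\phi_{\mu\lambda}$ is an isomorphism from $\bP_{\mu\lambda}$ onto the $\cO[z]$-module $\Hom(V_\lambda,V_\mu)$.
\item These isomorphisms take the rule \eqref{eqmult} to composition.
\end{enumerate}
\end{proposition}

\begin{proof}
If some $J_i$ is empty, then both modules in (i) are zero. Otherwise, for $\nu\prec\lambda,\mu$ put
\[
M_\nu=\prod_{\square\in(\lambda\cap\mu)\setminus\nu}U_{c(\square)}
=\prod_{i=1}^n\ \prod_{c\in J_i,\ c>\nu_i-i}U_c\ \in\bP_{\mu\lambda}.
\]
The denominators in \eqref{eqb} are units of $\cO$, so $\phi_{\mu\lambda}(M_\nu)\in\cO^\times b^\nu_{\mu\lambda}$. By Lemma~\ref{lem4}(ii), it is enough to show that the $M_\nu$ span $\bP_{\mu\lambda}$.

Their span contains $M_{\lambda\cap\mu}=1$. Fix $\nu$. The Vandermonde matrix of the elements $t_{\nu_i-i}$, $1\le i\le n$, is invertible over $\cO$. So each $p_k$ is an $\cO$-linear combination of $z$ and the $U_{\nu_i-i}$. The product $U_{\nu_i-i}M_\nu$ is zero if $\nu_i-i=\min J_i$. Otherwise it is $M_{\nu'}$, where $\nu'$ is $\nu$ with the last box of row $i$ removed. Hence the span is stable under all $p_k$, and (i) follows.

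For (ii) we compare values at $\rho\prec\lambda,\kappa$. As multisets of boxes,
\[
(\lambda\setminus\mu)\sqcup(\mu\setminus\kappa)=(\lambda\setminus\kappa)\sqcup D.
\]
This gives the required equality when $\rho\prec\mu$. If $\rho\not\prec\mu$, then the composition has value $0$, and for some $i\leq n$ we have $\rho_i>\mu_i$ or $\mu_{i+1}>\rho_i$. In the first case $D$ contains the box $(i,\rho_i)$. In the second it contains $(i+1,\rho_i+1)$. Either box has content $\rho_i-i$, and $U_{\rho_i-i}[\rho]=0$.
\end{proof}

Lemma~\ref{lem8} and Proposition~\ref{prop9} prove Theorem~\ref{thm1}.

\subsection{Application: the quiver}\label{s4.3}

\begin{corollary}\label{cor10}
In Theorem~\ref{thm1}, let $\Bbbk$ be a field and $\delta'=0$. Then $\fA_n(\delta,0)$ is the basic algebra of $\fR_n(\delta,0)$. Its quiver has vertex set $\Lambda_n$, one loop at $\lambda$ for each removable box of $\lambda$, and one arrow $\lambda\to\mu$ whenever $\lambda$ and $\mu$ differ in exactly two boxes and these lie in different columns. There are no other arrows.
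\end{corollary}

\begin{proof}
Give $p_i$ degree $2$, and give $g_{\mu\lambda}$ degree $|\lambda\setminus\mu|+|\mu\setminus\lambda|$. This is a grading whose degree zero part is spanned by the orthogonal idempotents $g_{\lambda\lambda}$, so the algebra is basic. Take a shortest path in Young's lattice from $\lambda$ to $\mu$ through $\lambda\cap\mu$, and cut it into pieces of length two. By \eqref{eqmult}, this writes $g_{\mu\lambda}$ as a product of elements of degree $2$. So the radical is generated in degree $2$, and the arrows correspond to the $b^\nu_{\mu\lambda}$ of degree $2$. These are as stated.
\end{proof}

\begin{remark}\label{rem3}
The complex algebras $\fA_3(\delta,0)$, $\delta\notin\{-2,-1,\dots,6\}$, are all isomorphic. To see this, consider first the vertices $(1)$, $(3)$, $(2,1)$. There $U_{-3}=0$. With $p=U_{-1}$ and $q=U_{-2}$ we have $U_c=u_cp+v_cq$, where $u_cv_c\neq0$ for $c=0,1,2$. Thus
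\[
\bP_{(2,1),(2,1)}=\CC[p,q]/(pq,\ u_0u_1p^2+v_0v_1q^2).
\]
Every other $\bP_{\mu\lambda}$ is a truncated polynomial ring in $p$, in which $q=0$.

In \eqref{eqmult} only the contents $-1,1,2$ occur, and $-1$ occurs whenever $\lambda=\kappa=(2,1)\neq\mu$. So each $U_c$ can be replaced there by $u_cp$, where $u_{-1}=1$. Divide $g_{\mu\lambda}$ by $\prod_{\square\in\lambda\setminus\mu}u_{c(\square)}$, and rescale $q$ so that $q^2=p^2$. All structure constants are then independent of $\delta$.

The remaining vertex $(1^3)$ has endomorphism algebra $\CC[x]/(x^2)$ and is joined only to $(2,1)$, by one-dimensional spaces. The only nonzero product of two radical elements involving this vertex is the loop at $(2,1)$ through $(1^3)$. It is a nonzero multiple of $q^2$, and a final rescaling makes it $q^2$.
\end{remark}

\section{The Morita classes for $\delta'=0$}\label{s5}

Fix $\delta_0\in\CC$. We apply Section~\ref{s3} with $\cO=\CC[[h]]$, $K=\CC((h))$ and $\delta=\delta_0+h$.

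\subsection{The basic algebra and its Cartan matrix}\label{s5.1}

In $\fB(\delta)$ over $\cO$, the image of $\epsilon_\lambda$ has exactly one indecomposable summand $T_\lambda$ which contains $V_\lambda$ over $K$. The indecomposable summands of $V^{\otimes n}$ are the $T_\lambda$ with $\lambda\in\Lambda_n$, except that $T_\varnothing$ is absent if $\delta_0=0$ and $n$ is even. This is the classification of the simple $\fB_n(\delta_0)$-modules \cite{GL,CH}, lifted to $\cO$. We call the labels of these summands \emph{vertices}.

The diagrams with singletons span a nilpotent ideal of $\fR_n(\delta_0,0)$, with quotient $\fB_n(\delta_0)$. So the basic algebra $A$ of $\fR_n(\delta_0,0)$ is the specialization at $h=z=0$ of $\End(\bigoplus_vT_v)$, where $v$ runs over the vertices. Let $1_v\in A$ be the idempotent of $v$. A Morita equivalence gives an isomorphism of basic algebras. After composing with an inner automorphism, we may assume that it matches up the idempotents $1_v$.

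The \emph{constituents} of $v$ are the $\mu$ for which $V_\mu$ occurs in $T_v$ over $K$, counted with multiplicity. They include $v$, and their sizes have the parity of $n$. We call $v$ \emph{typical} if it has no other constituent. In that case $e_v$ is defined over $\cO$ and $T_v=V_v$.

Let $N(\lambda,\mu)$ be the number of $\nu\prec\lambda,\mu$. The modules $\Hom(T_v,T_w)$ are projective over $\cO[z]$, so their ranks can be computed over $L$. Hence
\begin{equation}\label{eqC}
C(v,w):=\dim 1_wA1_v=\sum_{\lambda,\mu}N(\lambda,\mu),
\end{equation}
where $\lambda$ and $\mu$ run over the constituents of $v$ and $w$, respectively. We write $C(v)=C(v,v)$ and $N(\lambda)=N(\lambda,\lambda)=\prod_i(\lambda_i-\lambda_{i+1}+1)$.

\begin{remark}\label{remss}
If $\fB_n(\delta_0)$ is semisimple, then each $T_v$ has endomorphism ring of rank one in the Brauer category, so all vertices are typical. Then, for every $\delta'\in\CC$, the algebra $\fR_n(\delta_0,\delta')$ is Morita equivalent to the specialization at $h=0$, $z=\delta'$ of the algebra with basis $b^\nu_{\mu\lambda}$, $\lambda,\mu\in\Lambda_n$. After rescaling this basis so that \eqref{eqb} is an equality, its structure constants are obtained from \eqref{eqb} by solving a triangular linear system.
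\end{remark}

\begin{lemma}\label{lem13}
Columns $(1^i)$, $i\geq0$, are typical. Moreover, for $i\geq0$ and $j\in\{1,2\}$:
\begin{enumerate}[$($i$)$]
\item $(2,1^i)$ is typical if and only if $\delta_0\neq i$;
\item $(3)$ is typical if and only if $\delta_0\neq-2$;
\item if $\delta_0\neq j-1$, then $(3,1^j)$ is typical if and only if $\delta_0\neq-2$;
\item if $\delta_0\neq j+1$, then $(2,2,1^{j-1})$ is typical if and only if $\delta_0\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The claim about columns follows from (B4). Let $\lambda$ be the partition in one of the four cases, and let $\kappa$ be the column $(1^i)$, $(1)$, $(1^{j+1})$, $(1^{j-1})$, respectively. By (B4), over $K$ the image of $\epsilon_\lambda$ is $V_\lambda\oplus V_\kappa$, with a third summand $V_{(2,1^{j-1})}$ in cases (iii) and (iv).

Consider the eigenvalues at $h=0$ of the central element from (B3). By the hypotheses in (iii) and (iv), the eigenvalue on the third summand differs from that on $V_\lambda$, so the third summand splits off over $\cO$. The eigenvalues on $V_\lambda$ and $V_\kappa$ agree exactly when $\delta_0$ equals $i$, $-2$, $-2$, $j$, respectively. For all other $\delta_0$, the partition $\lambda$ is therefore typical.

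Suppose that $\lambda$ is typical at the listed value. Then $T_\kappa$, an exterior power of $V$, is a summand of the image of $\epsilon_\lambda$. Specialize to $h=0$ and apply the symmetric monoidal functor which sends $V$ to the orthogonal space $\CC^{\delta_0}$ if $\delta_0\geq0$, and to the odd symplectic space $\CC^{0|2}$ if $\delta_0=-2$. The Schur functor of shape $\lambda$ vanishes on this space, since $\lambda$ has $\delta_0+1$ rows or three columns, respectively. The exterior power of shape $\kappa$ does not vanish. This is a contradiction.
\end{proof}

\subsection{Five distinguished vertices}\label{s5.2}

From now on $n\geq4$. Put $j=1$ if $n$ is even and $j=2$ if $n$ is odd. The following partitions lie in $\Lambda_n$:
\[
\omega=(3,1^j),\quad\kappa^0=(1^{j+1}),\quad\kappa^1=(2,2,1^{j-1}),\quad\kappa^\pm=(2,1^{j\pm1}).
\]
Put $\mathcal{E}=\{-2,j-1,j,j+1\}$.

\begin{proposition}\label{prop14}
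For given $n$, the Cartan matrix of $A$, with its rows and columns unlabelled, determines whether $\delta_0\in\mathcal{E}$. If $\delta_0\in\mathcal{E}$, it determines $\delta_0$. If $\delta_0\notin\mathcal{E}$, then the five vertices above are typical, and the Cartan matrix singles out each of them.
\end{proposition}

\begin{proof}
The following facts are immediate from the definition of $N$.
\begin{enumerate}[(a)]
\item $N(\lambda)=1$ only for $\varnothing$; $N(\lambda)=2$ only for nonempty columns; $N(\lambda)=3$ only for $(2^b)$; and $N(\lambda)=4$ only for $(2^b,1^k)$ and $(3^b)$. Here $b,k\geq1$.
\item For $k\geq1$ and $\lambda\neq\varnothing$, the number $N(\lambda,(1^k))$ is zero unless $\lambda$ is a hook $(m,1^i)$. In that case it equals $|\{i,i+1\}\cap\{k-1,k\}|$.
\item For distinct $\lambda,\mu\in\Lambda_n$ with at most two columns, $N(\lambda,\mu)=1$ if both column lengths differ by exactly one, and $N(\lambda,\mu)=0$ otherwise.
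\end{enumerate}
A vertex $v$ which is not typical has $N(v)\geq3$ and at least one further constituent. So, by \eqref{eqC}, $v$ is typical if $C(v)\leq3$, and also if $C(v)=4$ and $\varnothing$ is not a constituent of $v$.

We apply a sequence of tests, stopping at the first one which no vertex passes. In each line, the conditions force $v$ to be typical, and (a)--(c) leave only the stated vertex. The last column follows from Lemma~\ref{lem13} and, in the first line for even $n$, from the description of the vertices. For even $n$ the tests are:
\[
\begin{array}{l|c|c}
\text{conditions on }v&v&\text{fails exactly for}\\ \hline
C(v)=1&\varnothing&\delta_0=0\\
C(v)=3,\ C(v,\varnothing)\neq0&\kappa^-&\text{--}\\
C(v)=2,\ C(v,\kappa^-)\neq0&\kappa^0&\text{--}\\
C(v)=4,\ C(v,\varnothing)=0,\ C(v,\kappa^0)\neq0&\kappa^+&\delta_0=2\\
C(v)=3,\ C(v,\kappa^-)=1&\kappa^1&\delta_0=1
\end{array}
\]
For odd $n$ they are:
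\[
\begin{array}{l|c|c}
\text{conditions on }v&v&\text{fails exactly for}\\ \hline
C(v)=2,\ C(v,w)=2\text{ for some }w\text{ with }C(w)=4&(1)&\delta_0=-2\\
C(v)=4,\ C(v,(1))=1&\kappa^-&\delta_0=1\\
C(v)=2,\ v\neq(1),\ C(v,\kappa^-)\neq0&\kappa^0&\text{--}\\
C(v)=4,\ v\neq\kappa^-,\ C(v,\kappa^0)\neq0&\kappa^+&\delta_0=3\\
C(v)=4,\ C(v,\kappa^-)=1,\ C(v,w)=0\text{ whenever }C(w)=2&\kappa^1&\delta_0=2
\end{array}
\]
In the first line for odd $n$, the vertex $w$ is necessarily $(3)$.

For either parity, the final test is
\[
C(v)=6,\qquad C(v,\kappa^0)=C(v,\kappa^1)=2.
\]
By (b), a typical vertex passes it if and only if it is $\omega$. Suppose that some $v$ which is not typical passes it. Then $v$ has at least two constituents $\mu$, and the sum of their numbers $N(\mu)$ is at most $6$.

By (b) and parity, a constituent which contributes $2$ to $C(v,\kappa^0)$ is $(m,1^j)$ with $m$ odd. It has $N=2m$, so it can only be $\kappa^0$. A constituent which contributes $1$ is $(m,1^{j\pm1})$ with $m$ even. It has $N\geq3$, with equality only for $(2)$. Two such constituents would both have to be $(2)$, giving $C(v)\geq12$. So $\kappa^0$ is a constituent.

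It follows that $N(v)\leq4$, and that any constituent besides $v$ and $\kappa^0$ is $\varnothing$. Neither $\kappa^0$ nor $\varnothing$ contributes to $C(v,\kappa^1)$, so $N(v,\kappa^1)=2$. This is impossible: $N(\kappa^1)\geq3$, any other two-column $v$ gives at most $1$ by (c), and $v=(3^b)\in\Lambda_n$ gives $0$.

Thus the final test singles out $\omega$ if it is typical, and fails otherwise. By Lemma~\ref{lem13}(iii), it fails exactly when $n$ is even and $\delta_0=-2$.
\end{proof}

\subsection{Two cross-ratios}\label{s5.3}

\begin{proposition}\label{prop15}
If $\delta_0\notin\mathcal{E}$, then $\delta_0$ is determined by $n$, the algebra $A$ and its idempotents at the five vertices $\omega,\kappa^0,\kappa^1,\kappa^\pm$.
\end{proposition}

\begin{proof}
The partitions $\rho\prec\omega$ are $\rho_{sr}=(s+1,1^{j-1},r)$, where $s\in\{0,1,2\}$ and $r\in\{0,1\}$. By Lemma~\ref{lem4}(ii), the algebra $E=1_\omega A1_\omega$ has a basis $b^{\rho_{sr}}_{\omega\omega}$ of degrees $0,2,2,4,4,6$. Its radical $\mathfrak{m}$ is the part of positive degree.

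Let $\beta_1$ and $\beta_2$ be the basis elements of degree $2$ for $\rho_{11}$ and $\rho_{20}$, scaled so that \eqref{eqb} is an equality. Over $\cO[z]$ their values are
\[
\beta_1(\rho_{sr})=z\frac{(t_2-t_s)(t_2-t_{r-j-1})}{(t_2-t_1)(t_2-t_{-j})},\qquad
\beta_2(\rho_{sr})=z\frac{(t_{-j}-t_s)(t_{-j}-t_{r-j-1})}{(t_{-j}-t_2)(t_{-j}-t_{-j-1})}.
\]
Put $\Delta=(j+2)(\delta-j+1)$ and
\[
\xi=\frac{(j+3)(\delta-j)}{\Delta},\quad
\eta=\frac{(j+1)(\delta-j)}{\Delta},\quad
\zeta=\frac{j(\delta-j-1)}{\Delta},\quad
\theta=\frac{2(\delta+1)}{\delta+2}.
\]
Since $\delta_0\notin\mathcal{E}$, all four lie in $\cO$, and the first three are units. By \eqref{eqt}, the pairs $z^{-1}(\beta_1(\rho_{sr}),\beta_2(\rho_{sr}))$ are as follows:
\begin{equation}\label{eqtab}
\begin{array}{c|ccc}
&s=2&s=1&s=0\\ \hline
r=1&(0,0)&(1,0)&(\theta,0)\\
r=0&(0,1)&(\xi,\eta)&(\theta\xi,\zeta)
\end{array}
\end{equation}
We shall attach five linear forms on $\mathfrak{m}$ to $A$, each defined up to a nonzero scalar. They all vanish in degrees at least $4$, so we record a form by its values on $\beta_1$ and $\beta_2$.

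\smallskip
\emph{Four forms from annihilators.} For $\kappa=\kappa^+,\kappa^-,\kappa^1,\kappa^0$ there are exactly two partitions $\nu,\nu'\prec\omega,\kappa$. They are, respectively,
\[
(\nu,\nu')=(\rho_{11},\rho_{01}),\quad(\rho_{10},\rho_{00}),\quad(\rho_{11},\rho_{10}),\quad(\rho_{01},\rho_{00}).
\]
So $\Hom(V_\kappa,V_\omega)$ has the basis $b=b^\nu_{\omega\kappa}$, $b'=b^{\nu'}_{\omega\kappa}$, of degrees $2$ and $4$. Apply \eqref{eqb} to a chain from $\nu'$ which passes through $\nu$. After rescaling $b'$ by a rational number, we get $b'(\nu)=0$ and $b'(\nu')=z\,b(\nu')$. Comparing values gives
\[
\beta_ib=\beta_i(\nu)\,b+\frac{\beta_i(\nu')-\beta_i(\nu)}{z}\,b' .
\]
Now set $h=z=0$. For degree reasons, the annihilator of $1_\omega A1_\kappa$ in $\mathfrak{m}$ is the kernel of the form with values $(\beta_i(\nu')-\beta_i(\nu))/z$. By \eqref{eqtab}, up to nonzero factors these four forms are
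\begin{align*}
\ell_+&=\delta_0\,(1,\ 0),\\
\ell_-&=\delta_0\,\big((j+3)(\delta_0-j),\ -(\delta_0+2)\big),\\
\ell_1&=\big(\delta_0-2j-2,\ (j+1)(\delta_0-j)\big),\\
\ell_0&=\big(2(\delta_0+1)(\delta_0-2j-2),\ j(\delta_0-j-1)(\delta_0+2)\big).
\end{align*}
The value $\delta_0=0$, which can occur only for odd $n$, is recognized by $\ell_+=0$. From now on assume that $\delta_0\neq0$.

\smallskip
\emph{A fifth form.} Let $\mathfrak{n}=1_\omega A1_{\kappa^0}A1_\omega$. Over $\cO[z]$, an endomorphism of $V_\omega$ which factors through $V_{\kappa^0}$ has value zero at $\rho_{sr}$ for $s\geq1$. By the triangularity in Proposition~\ref{prop7}, the endomorphisms with these zero values are the combinations of $b^{\rho_{01}}_{\omega\omega}$ and $b^{\rho_{00}}_{\omega\omega}$. Both of these do factor through $V_{\kappa^0}$. So they span $\mathfrak{n}$, and $\mathfrak{n}$ contains the part of $E$ of degree $6$. Products modulo these two elements can be computed from the first two columns of \eqref{eqtab}.

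Let $\beta_3$ be the basis element for $\rho_{10}$. By \eqref{eqb}, applied to the chain $\rho_{10}\subset\rho_{11}\subset\omega$, we can scale it so that $\beta_3(\rho_{10})=z^2\xi$. Its other values with $s\geq1$ are zero. Modulo the two elements above we find
\[
\beta_1^2=z\beta_1+(\xi-1)\beta_3,\qquad
\beta_1\beta_2=\beta_2\beta_1=\eta\beta_3,\qquad
\beta_2^2=z\beta_2+\frac{\eta(\eta-1)}{\xi}\beta_3 .
\]
Set $h=z=0$. The form $\ell_1$ is proportional to $(\xi-1,\eta)$. So its kernel is spanned by $\beta=\eta\beta_1-(\xi-1)\beta_2$ and the elements of degree at least $4$. In $E/\mathfrak{n}$ we have
\[
\beta_1\beta=0,\qquad
\beta_2\beta=\frac{\eta}{\xi}(\xi+\eta-1)\beta_3,\qquad
\xi+\eta-1=\frac{\delta_0-j-1}{\delta_0-j+1}\neq0 .
\]
Therefore $\{f\in\mathfrak{m}:f\cdot\ker\ell_1\subset\mathfrak{n}\}$ is the kernel of $\ell_2=(0,1)$.

\smallskip
\emph{The invariants.} The kernels of all five forms have been described in terms of $A$ and the five idempotents alone. The forms $\ell_+$ and $\ell_2$ are a basis of their span. The other three have nonzero second coordinate, so each $\ell_i$, $i\in\{-,0,1\}$, is proportional to $\sigma_i\ell_++\ell_2$ for some $\sigma_i\in\CC$. Moreover, $\sigma_-\neq0$. The ratios $\sigma_1/\sigma_-$ and $\sigma_0/\sigma_-$ do not depend on how the forms are scaled. With $q=\delta_0-j$ they are
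\[
\frac{\sigma_1}{\sigma_-}=\frac{1}{(j+1)(j+3)}\Big(\frac{(j+2)^2}{q^2}-1\Big),\qquad
\frac{\sigma_0}{\sigma_-}=\frac{2}{j(j+3)}\Big(\frac{(j+1)(j+2)}{q^2-q}-1\Big).
\]
The first determines $q^2$ and the second determines $q^2-q$. Together they determine $q$, and hence $\delta_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}\label{s5.4}

Suppose that $\fR_n(\delta_0,0)\equiv\fR_m(\gamma,\gamma')$.

We first show that $A$ is indecomposable. By \eqref{eqC}, we have $C(\lambda,\mu)\geq N(\lambda,\mu)$. A partition $\lambda$ with $\lambda_1\geq2$ has some $\mu\prec\lambda$ with $|\mu|=|\lambda|-2$. A column $(1^k)$ with $k\geq2$ satisfies $N((1^k),(2,1^{k-2}))=1$. So every nonempty vertex is linked through nonempty vertices to $(1)$ or to $(2)$, according to the parity of $n$. If $\varnothing$ is a vertex, it is linked to $(2)$. Hence $A$ is indecomposable. By Proposition~\ref{prop3}(ii), the algebra $\fR_m(\gamma,\gamma')$ is decomposable when $\gamma'\neq0$. Thus $\gamma'=0$.

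The number of simple $\fR_m(\gamma,0)$-modules is $|\Lambda_m|$, or $|\Lambda_m|-1$ if $m$ is even and $\gamma=0$. The partition function is nondecreasing and begins $1,1,2,3$. So $|\Lambda_m|-|\Lambda_{m-1}|$ is at least $2$ for even $m\geq2$, and at least $1$ for odd $m\geq3$. The number of simple modules therefore determines $m$, and $m=n$.

By Proposition~\ref{prop14}, if one of $\delta_0$ and $\gamma$ lies in $\mathcal{E}$, then $\gamma=\delta_0$. Otherwise the isomorphism of basic algebras respects the five distinguished vertices, and $\gamma=\delta_0$ by Proposition~\ref{prop15}. \qed

\end{document}
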